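# Short proofs of the Nelson–Nguyễn–Woodruff theorems on deterministic sketching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson, Nguyễn and Woodruff proved that deterministic $(1+\varepsilon)$-approximate $\ell_1/\ell_1$ sparse recovery needs $\Omega(k/\varepsilon^2+(k/\varepsilon)\log(\varepsilon n/k))$ measurements. They obtain the first term by a probabilistic argument and the second by communication complexity. We replace both proofs with one rank computation. It also gives the stronger bound
$$\Omega\Big(\min\Big\{n,\ \frac{k\log(en/k)}{\varepsilon^2\log(1/\varepsilon)}\Big\}\Big),$$
which is optimal up to the factor $\log(1/\varepsilon)$. We then give short, self-contained proofs of their theorems on point queries, norm estimation and inner products.

## 1. Introduction

Throughout, $1\le k\le n$ and $0<\varepsilon\le 1/2$. We write $A_j$ for the $j$th column of $A$, and $x_S$ for $x$ with the coordinates outside $S$ set to zero. Let
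$$\sigma_k(x)=\min_{|S|=k}\|x_{S^c}\|_1 .$$
A matrix $A\in\mathbb R^{m\times n}$ *allows $(k,\varepsilon)$-recovery* if some map $D:\mathbb R^m\to\mathbb R^n$ satisfies
$$\|x-D(Ax)\|_1\le(1+\varepsilon)\,\sigma_k(x)\qquad\text{for all }x\in\mathbb R^n.$$

### Previous results

Indyk and Ružić [IR] showed that $O(k\varepsilon^{-2}\log(en/k))$ rows suffice. Nelson, Nguyễn and Woodruff [NNW] proved the lower bound in two parts. (Theorem numbers refer to the 2012 arXiv version.)

* **Theorem 10:** $m\ge k/(16\varepsilon^2)$ if $\varepsilon<1/\sqrt8$ and $k/\varepsilon^2<(n-1)/2$. The proof extends an argument of Gluskin [G]. It projects a random sparse sign vector onto the kernel, and controls its head and tail by moment estimates and repeated use of Markov's inequality.
* **Theorem 12:** $m=\Omega((k/\varepsilon)\log(\varepsilon n/k))$. The proof is a reduction from the communication problem Equality. It superposes $\log n$ sparse vectors at different scales and uses a rounding lemma from [DIPW].

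The second part can also be derived from the packing and volume argument of [FPRU], but the first part then still needs its own proof. Later papers [GLPS, LN] cite [NNW] for the best known lower bound. I know of no subsequent improvement, and of no single argument that gives both parts.

### What is new

**Theorem 1.** *Suppose $A\in\mathbb R^{m\times n}$ allows $(k,\varepsilon)$-recovery. If $t\ge1$ is an integer and $\lfloor n/k\rfloor\ge\varepsilon^{-2t}$, then*
$$m\ge\frac{kt}{15\,\varepsilon^2}.$$

**Corollary 2.** *Every matrix that allows $(k,\varepsilon)$-recovery has*
$$m\ge\min\Big\{\frac n{30},\ \frac{k\ln(en/k)}{120\,\varepsilon^2\ln(1/\varepsilon)}\Big\}.$$

The case $t=1$ of Theorem 1 contains Theorem 10 of [NNW], including its constant. Corollary 2 contains their Theorem 12, because $(k/\varepsilon)\ln(\varepsilon n/k)\le n$ and $\varepsilon\ln(1/\varepsilon)\le1$. For $n\ge2k/\varepsilon^2$, the proof gives the second term of the minimum. This implies the form $\Omega(k/\varepsilon^2+(k/\varepsilon)\log(n/k))$ stated in their abstract.

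The proof uses no probability, packings, volumes, rounding or communication complexity. For $k=1$ it is essentially Alon's rank argument for perturbed identity matrices [A]. Interpolating vectors indexed by one coordinate from each block appear in Malykhin's work on widths [M]. The new step is to multiply across the $k$ blocks. The Frobenius norm then factors, while the rank is still bounded by a count of monomials.

I take this lower bound as the main theorem of [NNW]. One could also choose their point query theorem with a tail guarantee, so Section 3 proves that theorem from scratch. Section 4 proves the other measurement bounds and the equivalence stated in their abstract. The ingredients of those two sections are known, and only their arrangement is claimed as a simplification.

## 2. The lower bound

### Proof of Theorem 1

**Step 1: duality.** The input $x=0$ forces $D(0)=0$. Hence every $h\in\ker A$ satisfies $\|h\|_1\le(1+\varepsilon)\sigma_k(h)$, that is,
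$$\|h_S\|_1\le\varepsilon\|h_{S^c}\|_1\qquad(h\in\ker A,\ |S|=k).\tag{1}$$
This is the only property of $A$ that we use.

Fix $S$. By (1), the map $h_{S^c}\mapsto-\sum_{j\in S}h_j$, for $h\in\ker A$, is a well-defined linear functional of norm at most $\varepsilon$ on a subspace of $\ell_1(S^c)$. By Hahn–Banach it has the form $\sum_{j\notin S}v_jh_j$ with all $|v_j|\le\varepsilon$. Put $v_j=1$ for $j\in S$. Then $v\perp\ker A$, so $v=A^Tu_S$ for some $u_S\in\mathbb R^m$. Thus
$$\langle u_S,A_j\rangle=1\quad(j\in S),\qquad|\langle u_S,A_j\rangle|\le\varepsilon\quad(j\notin S).$$

**Step 2: a matrix of large rank.** Let $N=\lfloor n/k\rfloor$, and fix disjoint blocks $I_1,\dots,I_k$ of $N$ coordinates each. Let $S$ and $T$ range over the $N^k$ sets formed by choosing one coordinate from each block. Define
$$M_{S,T}=\prod_{j\in T}\langle u_S,A_j\rangle^{t}.$$
The diagonal entries equal 1. Since $N\varepsilon^{2t}\ge1$, each row satisfies
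$$\sum_TM_{S,T}^2=\prod_{b=1}^k\sum_{j\in I_b}\langle u_S,A_j\rangle^{2t}\le(1+N\varepsilon^{2t})^k\le(2N\varepsilon^{2t})^k .$$
If $P$ is the orthogonal projection onto the column space of $M$, then Cauchy–Schwarz gives $\operatorname{tr}M=\operatorname{tr}(PM)\le\sqrt{\operatorname{rank}M}\,\|M\|_F$. Therefore
$$\operatorname{rank}M\ge\frac{N^{2k}}{N^k(2N\varepsilon^{2t})^k}\ge(2\varepsilon^2)^{-kt}.\tag{2}$$

**Step 3: counting monomials.** Each column of $M$ lists the values, at the points $u_S$, of a homogeneous polynomial of degree $kt$ in $m$ variables. So $\operatorname{rank}M$ is at most the number of monomials of that degree, which is the coefficient of $z^{kt}$ in $(1-z)^{-m}$. This series has nonnegative coefficients, and $1-z\ge e^{-2z}$ on $[0,3/4]$. Taking $z=3\varepsilon^2\le3/4$ gives
$$\operatorname{rank}M\le z^{-kt}(1-z)^{-m}\le(3\varepsilon^2)^{-kt}e^{6\varepsilon^2m}.\tag{3}$$

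By (2) and (3), $(3/2)^{kt}\le e^{6\varepsilon^2m}$. Since $\ln(3/2)>2/5$, we get $m\ge kt/(15\varepsilon^2)$. ∎

### Proof of Corollary 2

Again let $N=\lfloor n/k\rfloor$.

* If $N\ge\varepsilon^{-2}$, take the largest admissible $t$. Then $N<\varepsilon^{-2(t+1)}\le\varepsilon^{-4t}$. Also $en/k<e(N+1)\le N^2$, since $N\ge4$. Thus $t\ge\ln(en/k)/(8\ln(1/\varepsilon))$, and Theorem 1 gives the second term.
* If $4\le N<\varepsilon^{-2}$, apply Theorem 1 with $t=1$ and the larger error parameter $N^{-1/2}$. This gives $m\ge kN/15\ge n/30$.
* If $N\le3$, note that any $k$ columns are linearly independent by (1). So $m\ge k>n/4$. ∎

## 3. Point queries with a tail guarantee

A matrix $A$ is *$\varepsilon$-incoherent* if its columns are unit vectors and $|\langle A_i,A_j\rangle|\le\varepsilon$ for $i\ne j$. A matrix $B$ is *$k$-RIP* if
$$(1-\delta)\|z\|_2^2\le\|Bz\|_2^2\le(1+\delta)\|z\|_2^2$$
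for all $k$-sparse $z$. In [NNW], $\delta$ is an unspecified small constant. We take $\delta\le1/37$.

Given a sketch $\Phi x$, let $\hat x$ be a vector of least $\ell_1$ norm with $\Phi\hat x=\Phi x$. It is found by one linear program.

**Theorem 3** ([NNW, Theorem 5 and Corollary 6]).

*(a) Let $\Phi$ consist of the rows of an $\varepsilon$-incoherent matrix $A$ and of a $k$-RIP matrix $B$. Then $\|\hat x-x\|_\infty\le6\varepsilon\,\sigma_k(x)$ for all $x$.*

*(b) There is a matrix $\Phi$ with $O(\varepsilon^{-2}\log(2+\varepsilon^2n))$ rows such that, for all $x$ and all $k\le\varepsilon^{-2}$,*
$$\|\hat x-x\|_\infty\le\|\hat x-x\|_2\le\varepsilon\,\sigma_k(x).$$

The proof in [NNW] quotes an $\ell_2/\ell_1$ recovery theorem for RIP matrices and a conversion to $\ell_1/\ell_1$ recovery. It then runs a second decoder on the residual. For (b), it also quotes the Johnson–Lindenstrauss lemma and the existence of RIP matrices.

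We use one decoder and one lemma. The lemma is Maurey's sampling argument, in the form used by Oliveira [O] and Lecué and Mendelson [LM]. Its hypothesis involves only finitely many vectors, so no net argument is needed to verify it. The kernel bound obtained in (b) is that of Garnaev and Gluskin [GG], and its use for $\ell_1$ minimization follows Kashin and Temlyakov [KT].

Let $\mathcal Z_s$ be the set of sums of $s$ vectors from $\{\pm e_1,\dots,\pm e_n\}$, with repetition allowed.

**Lemma 4.** *Let $\alpha>0$. Suppose $\|B_j\|_2^2\le\beta$ for all $j$, and $\|Bz\|_2^2\ge\alpha\|z\|_2^2$ for all $z\in\mathcal Z_s$. Then every $h\in\ker B$ satisfies*
$$(s-1)\|h\|_2^2\le(\beta/\alpha-1)\|h\|_1^2 .$$

*Proof.* Assume $\|h\|_1=1$. Let $Y=\operatorname{sign}(h_j)e_j$ with probability $|h_j|$, and let $Z$ be the sum of $s$ independent copies of $Y$. Since $\mathbb EY=h$ and $\mathbb E\,BY=0$,
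$$\alpha\big(s+s(s-1)\|h\|_2^2\big)=\alpha\,\mathbb E\|Z\|_2^2\le\mathbb E\|BZ\|_2^2=s\,\mathbb E\|BY\|_2^2\le s\beta .$$
Divide by $\alpha s$. ∎

*Proof of Theorem 3.* Let $h=\hat x-x\in\ker\Phi$, and let $S$ index the $k$ largest coordinates of $x$ in magnitude. By minimality,
$$\|x\|_1\ge\|x+h\|_1\ge\|x_S\|_1-\|h_S\|_1+\|h_{S^c}\|_1-\|x_{S^c}\|_1 .$$
Rearranging gives
$$\|h\|_1\le2\|h_S\|_1+2\sigma_k(x).\tag{4}$$

(a) From $\langle A_i,Ah\rangle=0$ we get
$$|h_i|\le\varepsilon(\|h\|_1-|h_i|)\quad\text{for all }i.\tag{5}$$
We claim that $\|h_S\|_1\le\|h\|_1/3$. For $k=1$ this follows from (5). For $k\ge2$, apply Lemma 4 with $s=k$, $\alpha=1-\delta$ and $\beta=1+\delta$. Then $\beta/\alpha-1\le1/18$, so
$$\|h_S\|_1^2\le k\|h\|_2^2\le2(k-1)\|h\|_2^2\le\|h\|_1^2/9 .$$
Now (4) gives $\|h\|_1\le6\sigma_k(x)$, and (5) finishes the proof.

(b) Let $s=\lceil16/\varepsilon^2\rceil+1$. Let $\Phi$ have $m$ rows and independent uniform entries $\pm1/\sqrt m$, so its columns are unit vectors.

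For a unit vector $z$ and a random sign vector $g$, the variable $X=\langle g,z\rangle^2$ has $\mathbb EX=1$ and $\mathbb EX^2\le3$. Hence
$$\mathbb Ee^{-X/6}\le1-\tfrac16+\tfrac3{72}\le e^{-1/8}.$$
By independence of the rows and Markov's inequality,
$$\Pr\big[\|\Phi z\|_2^2<\tfrac12\big]\le e^{m/12}e^{-m/8}=e^{-m/24}.$$
We have $|\mathcal Z_s|\le\binom{2n+s-1}{s}\le(e+2en/s)^s$. Take $m=\lceil48s\ln(e+2en/s)\rceil$. By a union bound, with probability at least $1-e^{-m/48}$, Lemma 4 applies to $\Phi$ with $\alpha=1/2$ and $\beta=1$.

For such a $\Phi$ we have $\|h\|_2\le\frac\varepsilon4\|h\|_1$, and so $\|h_S\|_1\le\sqrt k\,\|h\|_2\le\|h\|_1/4$. Then (4) gives $\|h\|_1\le4\sigma_k(x)$, and therefore $\|h\|_2\le\varepsilon\sigma_k(x)$. ∎

**The constant in (a).** Theorem 5 of [NNW] is stated with $\varepsilon$ in place of $6\varepsilon$. Its proof gives $O(\varepsilon)$ and ends by rescaling $\varepsilon$, so (a) is what is proved there.

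Some rescaling is necessary. Let $B=I-\frac1n\mathbf 1\mathbf 1^T$ and $A=\sqrt{n/(n-1)}\,B$. Then $A$ is incoherent with $\varepsilon=1/(n-1)$, and $B$ is $k$-RIP with $\delta=k/n$. The vector $\mathbf 1$ has zero sketch, so the decoder must return 0. Its error is $1$, which exceeds $\varepsilon\sigma_k(\mathbf 1)=(n-k)/(n-1)$ whenever $k\ge2$.

## 4. Norm estimation and inner products

**Corollary 5** ([NNW, Corollary 16]). *Let $n>2/\varepsilon^2$. Estimating $\|x\|_2$ to within $\varepsilon\|x\|_1$, for all $x$, takes $\Theta(\varepsilon^{-2}\log(\varepsilon^2n))$ linear measurements.*

In [NNW], both directions are deduced from quoted bounds on Gelfand widths. Here they follow from the results above.

*Proof.* For the upper bound, output $\|\hat x\|_2$ in Theorem 3(b).

For the lower bound, an estimator must return 0 on the zero sketch. Hence $\|h\|_2\le\varepsilon\|h\|_1$ on the kernel of its matrix $A$.

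If $\varepsilon\le1/3$, let $k=\lfloor1/(9\varepsilon^2)\rfloor$. Then $\|h_S\|_1\le\|h\|_1/3$ whenever $|S|=k$, which is (1) with constant $1/2$. The proof of Theorem 1 gives
$$m\ge\tfrac4{15}\,k\,\big\lfloor\log_4\lfloor n/k\rfloor\big\rfloor=\Omega(\varepsilon^{-2}\log(\varepsilon^2n)).$$

If $1/3<\varepsilon\le1/2$, we need only $m=\Omega(\log n)$, which is the standard volume bound. Give the range of $A$ the norm $|y|=\min\{\|w\|_1:Aw=y\}$. The columns lie in its unit ball. Suppose $i\ne j$ and $A_i-A_j=Aw$ with $\|w\|_1\le1/4$. Then the kernel vector $h=e_i-e_j-w$ has
$$\|h\|_2\ge\sqrt2-\tfrac14>\tfrac98\ge\tfrac12\|h\|_1,$$
a contradiction. So the balls of radius $1/8$ about the columns are disjoint, and they lie in a ball of radius $9/8$. Hence $n\le9^m$. ∎

The *point query* problem asks for $x$ to within $\varepsilon\|x\|_1$ in $\ell_\infty$, given $Ax$. The *inner product* problem asks for $\langle x,y\rangle$ to within $\varepsilon\|x\|_1\|y\|_1$, given $Ax$ and $Ay$.

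**Proposition 6** ([NNW, Theorem 1], with 4 in place of 12). *A matrix that solves inner product with error $\varepsilon$ solves point query with error $\varepsilon$. A matrix that solves point query with error $\varepsilon$ solves inner product with error $4\varepsilon$, with decoding by linear programming.*

*Proof.* For the first claim, take $y=e_i$.

For the second, the decoder must return 0 on the zero sketch, so $\|h\|_\infty\le\varepsilon\|h\|_1$ on the kernel. Since $\|\hat x\|_1\le\|x\|_1$, we get $\|\hat x-x\|_\infty\le2\varepsilon\|x\|_1$, and likewise for $y$. Thus
$$|\langle\hat x,\hat y\rangle-\langle x,y\rangle|\le\|\hat x-x\|_\infty\|\hat y\|_1+\|x\|_1\|\hat y-y\|_\infty\le4\varepsilon\|x\|_1\|y\|_1 .$$
So $\langle\hat x,\hat y\rangle$ is a valid output. ∎

By Theorem 3(b), both problems can be solved with $O(\varepsilon^{-2}\log n)$ rows for $n\ge2$.

The other upper bound in [NNW] is $O(\varepsilon^{-2}d^2)$, where $d=\lceil\log n/\log(1/\varepsilon)\rceil$. Their Reed–Solomon proof is already short, and we recall it for completeness. Choose a power of two $q\in[d/\varepsilon,2d/\varepsilon]$ and $n$ distinct polynomials of degree less than $d$ over $\mathbb F_q$. Any two of their graphs share fewer than $d$ points. The normalized indicator vectors of the graphs therefore form an $\varepsilon$-incoherent matrix $A$ with $q^2$ rows, and $\|A^TAx-x\|_\infty\le\varepsilon\|x\|_1$. We do not revisit the faster running times that [NNW] obtain from known fast transforms.
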